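\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The distance problem in Heisenberg groups]{Falconer's distance problem in the Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A78; 28A80; 43A80}
\keywords{Heisenberg group, Hausdorff dimension, distance sets}

\begin{document}
\begin{abstract} Bounds are given for the Hausdorff dimension that forces a subset of the Heisenberg group $\mathbb{H}^n$ to have a distance set of positive measure, addressing a question of Raani and Singh. For the box metric, the sharp threshold is shown to be $n+2$. For the Korányi metric, it is shown to lie between $n+1$ and $n+7/4$, which improves the bound $n+2$ coming from rotational curvature. The proofs use the Euclidean Fourier transform of a complex-valued distance, and Laguerre functions. \end{abstract}
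\maketitle

\section{Introduction}
For $n \geq 1$, the Heisenberg group $\mathbb{H}^n$ is the set $\mathbb{C}^n \times \mathbb{R}$ with the product
\[ (z,t) \ast (\zeta,\tau) = (z+\zeta, t+\tau+2\omega(z,\zeta)), \qquad \omega(z,\zeta) = \im \sum_{j} z_j \overline{\zeta_j}. \]
Given $p=(z,t)$ and $q = (\zeta,\tau)$, put
\[ X(p,q) = \lvert z-\zeta\rvert^2, \qquad Y(p,q) = t-\tau+2\omega(z,\zeta), \qquad D = X+iY. \]
Two standard left-invariant metrics on $\mathbb{H}^n$ are the Korányi metric and the box metric,
\[ d_{\mathbb{H}} = \lvert D \rvert^{1/2} = \left(X^2+Y^2\right)^{1/4}, \qquad d_{\infty} = \max\{ X, \lvert Y \rvert \}^{1/2}. \]
They are bi-Lipschitz equivalent, so they define the same Hausdorff dimension $\dim$, and $\dim \mathbb{H}^n = 2n+2$. The distance sets of $A \subseteq \mathbb{H}^n$ are
\[ \Delta_{\mathbb{H}}(A) = d_{\mathbb{H}}(A \times A), \qquad \Delta_{\infty}(A) = d_{\infty}(A \times A). \]
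This work is about how large $\dim A$ must be for these sets to have positive Lebesgue measure.

In $\mathbb{R}^d$ with $d \geq 2$, Falconer \cite{falconer} proved that dimension greater than $(d+1)/2$ is sufficient, and gave lattice examples showing that $d/2$ cannot be lowered. The sufficient exponent was reduced several times (for example to $5/4$ in the plane \cite{giow}), and the sharp value $d/2$ was recently obtained in \cite{openai}, and for positively curved norms in \cite{curved}. These results concern distances invariant under Euclidean translations, and do not apply to $d_{\mathbb{H}}$. Raani and Singh \cite[Section~1]{raani} asked for an analogue of Falconer's conjecture in $\mathbb{H}^n$, and proved that sets of positive upper density contain all large Korányi distances. For sets of measure zero, the best bound available from the literature seems to be the following. Korányi spheres have nonvanishing rotational curvature (see \cite{srivastava}), so by \cite{eit} the set $\Delta_{\mathbb{H}}(A)$ has positive measure if the Euclidean Hausdorff dimension $\dim_E A$ exceeds $n+1$. Since
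\begin{equation} \label{comparison} \dim A \leq \dim_E A + 1 \end{equation}
(see \cite{btw}), it is enough that $\dim A > n+2$. The first theorem lowers this exponent for every $n$, and shows that it cannot be taken below half the dimension of the group.

\begin{theorem} \label{koranyithm} Let $n \geq 1$.
\begin{enumerate}
\item If $A \subseteq \mathbb{H}^n$ is analytic and $\dim A > n+7/4$, then $\Delta_{\mathbb{H}}(A)$ has positive Lebesgue measure.
\item There is a compact set $A \subseteq \mathbb{H}^n$ with $\dim A \geq n+1$ such that $\Delta_{\mathbb{H}}(A)$ has measure zero.
\end{enumerate} \end{theorem}

The exact threshold for $d_{\mathbb{H}}$ is not determined here. For the box metric the problem is solved completely.

\begin{theorem} \label{boxthm} Let $n \geq 1$.
\begin{enumerate}
\item If $A \subseteq \mathbb{H}^n$ is analytic and $\dim A > n+2$, then $\Delta_{\infty}(A)$ contains an interval.
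\item There is a compact set $A \subseteq \mathbb{H}^n$ with $\dim A = n+2$ such that $\Delta_{\infty}(A)$ has measure zero.
\end{enumerate} \end{theorem}

Thus the direct analogue of Falconer's conjecture, with threshold $\frac12 \dim \mathbb{H}^n$, is false for the box metric, and the two metrics have different thresholds. The spheres of $d_{\infty}$ also have nonvanishing rotational curvature away from their edges, and Theorem~\ref{boxthm}(1) could be deduced from \cite{git}. The point of Theorem~\ref{boxthm} is the sharpness, which shows that Theorem~\ref{koranyithm}(1) cannot follow from rotational curvature alone.

The proof of Theorem~\ref{koranyithm}(1) studies the image $\nu$ of a product of Frostman measures under the complex-valued map $D$. As in Mattila's approach \cite{mattila87} to the Euclidean problem, it suffices to bound the circular means of $\widehat{\nu}$ in $L^2$. By the generating function for Laguerre polynomials, these means are oscillatory integrals against a measure in two spectral variables, which is dominated by a positive measure. In Lemma~\ref{spectral} it is shown that this positive measure itself satisfies a Frostman condition. The curvature of the circles then gives the gain of $1/4$.

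The example in Theorem~\ref{boxthm}(2) is Falconer's construction applied to the lattice $h\mathbb{Z}^{2n} \times h^2\mathbb{Z}$. Lattices of this shape are due to Valtr, and were used for a different sharpness question in \cite{senger}. For $d_{\mathbb{H}}$ such lattices only give dimension $(n+3)/2$. The example in Theorem~\ref{koranyithm}(2) instead uses orthogonal subspaces as in Lenz's construction (see \cite{erdos}), and treats pairs of balls one at a time as in \cite{keleti, mathe}.

The Fourier transform of a finite measure $\nu$ on $\mathbb{C} = \mathbb{R}^2$ is normalised by
\[ \widehat{\nu}(\xi) = \int e^{-i\langle x, \xi \rangle} \, d\nu(x). \]
A nonzero, compactly supported, finite Borel measure $\mu$ on $\mathbb{H}^n$ will be called \emph{$\alpha$-Frostman} if $\mu(B) \lesssim r^{\alpha}$ for all \emph{Euclidean} balls $B$ of radius $r$. By Frostman's lemma \cite[Appendix~B]{bishop}, an analytic set $A$ supports such a measure whenever $\alpha < \dim_E A$. Implicit constants may depend on all fixed measures, cutoffs and exponents, but not on the frequency parameters. An error $O(R^{-N})$ is meant to hold for every $N$.

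Section~\ref{laguerre} collects the facts needed about Laguerre functions. The first parts of both theorems are proved in Section~\ref{mainsec}, and the second parts in Section~\ref{examples}. Some open questions are listed in Section~\ref{remark}.

\section{Background on Laguerre functions} \label{laguerre}

For integers $k \geq 0$, let $L_k^{n-1}$ be the Laguerre polynomial of degree $k$ and type $n-1$, and let
\[ \ell_k(x) = L_k^{n-1}(2x) e^{-x}, \qquad x \geq 0. \]
Substituting $\varrho = e^{2iw}$ into the generating function
\[ \sum_{k} L_k^{n-1}(y) \varrho^k = (1-\varrho)^{-n} e^{-y\varrho/(1-\varrho)}, \qquad \lvert \varrho \rvert < 1, \]
gives the following identity.

\begin{proposition}[{\cite[Section~1.1]{thangavelu1}}] \label{generating} If $x \geq 0$ and $\im w > 0$, then
\[ \sum_{k=0}^{\infty} \ell_k(x) e^{i(2k+n)w} = (-2i \sin w)^{-n} e^{-ix \cot w}. \] \end{proposition}

\begin{proposition}[{\cite[Lemma~1.5.3]{thangavelu1}}] \label{decay} If $k \geq 1$ and $0 \leq x \leq k$, then
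\[ \lvert \ell_k(x) \rvert \lesssim k^{n-1} (1+kx)^{-(2n-1)/4}. \] \end{proposition}

The function $(z,t) \mapsto \ell_k(\lambda \lvert z \rvert^2) e^{-i\lambda t}$ is the trace of a Schrödinger representation of $\mathbb{H}^n$ over the $k$-th Hermite eigenspace. (The group law in \cite{thangavelu2} is obtained from the present one by $t \mapsto t/4$.) This gives the next statement.

\begin{proposition}[{\cite[Chapter~1]{thangavelu2}}] \label{positive} For $\lambda >0$ and $k \geq 0$, the kernel
\[ \ell_k(\lambda X(p,q)) e^{-i\lambda Y(p,q)} \]
is positive definite on $\mathbb{H}^n$. In particular $\lvert \ell_k(x) \rvert \leq \ell_k(0) \lesssim (1+k)^{n-1}$. \end{proposition}

For finite measures $\mu_1, \mu_2$ on $\mathbb{H}^n$, define
\[ m_{\mu_1,\mu_2}(\lambda,k) = \int \int \ell_k(\lambda X(p,q)) e^{-i\lambda Y(p,q)} \, d\mu_1(p) \, d\mu_2(q), \]
and write $m_{\mu} = m_{\mu,\mu}$. By Proposition~\ref{positive} and Cauchy--Schwarz,
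\begin{equation} \label{cauchy} m_{\mu} \geq 0, \qquad \lvert m_{\mu_1,\mu_2} \rvert \leq m_{\mu_1} + m_{\mu_2} \lesssim (1+k)^{n-1}. \end{equation}
Below, functions of a real variable $\lambda$ and an integer variable are integrated with respect to the product of Lebesgue measure and counting measure. Squares have sides parallel to the axes.

\section{Proof of lemmas and the positive results} \label{mainsec}

The first lemma plays the role of Mattila's bound \cite{mattila87} for spherical averages. It says that on the region $\lambda \sim k \sim R$, the measure $m_{\mu}$ has mass at most about $R^{n+1-\alpha}$, and satisfies a Frostman condition of exponent $n+3/2-\alpha$ down to unit scale.

\begin{lemma} \label{spectral} Let $n+1/2 < \alpha < n+3/2$, $M \geq 1$ and $\epsilon >0$. Let $\mu$ be $\alpha$-Frostman, with $X \leq (2M)^{-2}$ on $\supp \mu \times \supp \mu$. Then for $1 \leq \rho \leq R$ and any square $S$ of side $\rho$,
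\[ \int_{S \cap [R/M, MR]^2} m_{\mu} \lesssim R^{\epsilon - 1/2} \rho^{n+3/2-\alpha}. \] \end{lemma}

\begin{proof} It may be assumed that $R$ is large and, by covering $S$ with boundedly many squares, that $\rho \leq R/(10M)$. Fix $(\lambda_0,k_0) \in S \cap [R/M,MR]^2$. Let $\psi \geq 0$ be smooth, supported in $(-2,2)$, and equal to 1 on $[-1,1]$. Define
\[ \Theta(X,Y) = \sum_k \int \psi\left( \frac{\lambda-\lambda_0}{\rho} \right) \psi\left( \frac{k-k_0}{\rho} \right) e^{-(2k+n)/R} \ell_k(\lambda X) e^{-i\lambda Y} \, d\lambda. \]
Only $\lambda, k \in [R/(2M), 2MR]$ contribute. Since $m_{\mu} \geq 0$,
\begin{equation} \label{majorant} \int_{S \cap [R/M, MR]^2} m_{\mu} \lesssim \int \int \Theta(X(p,q),Y(p,q)) \, d\mu(p) \, d\mu(q). \end{equation}
On $\supp \mu \times \supp \mu$ one has $\lambda X \leq k$, so Proposition~\ref{decay} gives
\begin{equation} \label{sizebound} \lvert \Theta(X,Y) \rvert \lesssim \rho^2 R^{n-1} \left(1+R X^{1/2}\right)^{1/2-n}. \end{equation}

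Let $\delta >0$ be small and put $\sigma = R^{2\delta}/\rho$. It will be shown that
\begin{equation} \label{localised} \Theta(X,Y) = O(R^{-N}) \qquad \text{if } X^{1/2} > \sigma \text{ or } \lvert Y \rvert > \sigma. \end{equation}
By Fourier inversion, for all integers $k$,
\[ \psi\left( \frac{k-k_0}{\rho} \right) = \int_{-\pi/2}^{\pi/2} \phi(\gamma) e^{i(2k+n)\gamma} \, d\gamma, \]
where $\lvert \phi(\gamma) \rvert \lesssim \rho(1+\rho\lvert \gamma \rvert)^{-N}$ by summation by parts. With $w = \gamma + i/R$, Proposition~\ref{generating} therefore gives
\begin{equation} \label{mehler} \Theta = \int_{-\pi/2}^{\pi/2} \frac{\phi(\gamma)}{(-2i\sin w)^{n}} \int \psi\left( \frac{\lambda-\lambda_0}{\rho} \right) e^{-i\lambda X \cot w} e^{-i\lambda Y} \, d\lambda \, d\gamma. \end{equation}
Here $\lvert \sin w \rvert \sim \lvert w \rvert \geq 1/R$, $\lvert \cot w \rvert \lesssim 1/\lvert w \rvert$, and
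\[ \im \cot w = - \frac{\sinh(2/R)}{2\lvert \sin w \rvert^2}. \]
Hence there is $c_0>0$ such that, for $\lambda \sim R$ and each $j \geq 0$,
\[ \left\lvert \partial_{\lambda}^j e^{-i\lambda X \cot w} \right\rvert \lesssim \left( X/\lvert w \rvert \right)^j e^{-2c_0 X/\lvert w \rvert^2} \lesssim \lvert w \rvert^j e^{-c_0X/\lvert w \rvert^2}. \]
The part of \eqref{mehler} with $\lvert \gamma \rvert > R^{\delta}/\rho$ is $O(R^{-N})$ by the decay of $\phi$. On the remaining part $\lvert w \rvert \leq 2R^{\delta}/\rho$, and integration by parts bounds the inner integral by a constant times
\[ \rho \left( 1+ \rho R^{-\delta} \lvert Y \rvert \right)^{-N} \exp\left( -c_0 \rho^2 R^{-2\delta} X/4 \right). \]
This proves \eqref{localised}.

Fix $q = (\zeta,\tau) \in \supp \mu$, and let $1/R \leq r \leq 2\sigma$. If $\lvert z-\zeta \rvert \leq r$ and $\lvert Y \rvert \leq \sigma$, then
\[ \lvert t-\tau \rvert \leq \lvert Y \rvert + 2\lvert \omega(z-\zeta,\zeta) \rvert \lesssim \sigma. \]
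The set of such $(z,t)$ is covered by $\lesssim \sigma/r$ Euclidean balls of radius $r$, and so has $\mu$-measure $\lesssim \sigma r^{\alpha-1}$. Summing over dyadic $r$, and using \eqref{sizebound}, \eqref{localised} and $\alpha > n+1/2$, shows that up to $O(R^{-N})$ the right-hand side of \eqref{majorant} is
\[ \lesssim \rho^2 R^{n-1} \sum_{r} (Rr)^{1/2-n} \sigma r^{\alpha-1} \lesssim \rho^2 R^{-1/2} \sigma^{\alpha-n+1/2} \leq R^{4\delta - 1/2} \rho^{n+3/2-\alpha}. \]
Taking $\delta = \epsilon/4$ completes the proof. \end{proof}

The next lemma transfers this information to the Euclidean Fourier transform of the distribution of $D$.

\begin{lemma} \label{coefficients} Let $\mu$ be $\alpha$-Frostman with $n+1/2 < \alpha < n+3/2$, and let $p_0,q_0 \in \supp \mu$ satisfy $X(p_0,q_0)>0$. Let $\chi$ be smooth and compactly supported in $(0,\pi)$. Let $\mu_1$ and $\mu_2$ be the restrictions of $\mu$ to sufficiently small balls around $p_0$ and $q_0$, and let $\nu = D_{\#}(\mu_1 \times \mu_2)$. Then for $\lambda >0$ and $0 < \gamma < \pi$,
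\begin{equation} \label{series} \chi(\gamma) \widehat{\nu}(\lambda \cot \gamma, \lambda) = \sum_{\kappa \in \mathbb{Z}} c(\lambda,\kappa) e^{i\kappa \gamma}, \end{equation}
where the coefficients have the following properties. There is $M \geq 1$ such that
\begin{equation} \label{offrange} \lvert c(\lambda,\kappa) \rvert \lesssim (\lambda + \lvert \kappa \rvert)^{-N} \qquad \text{if } \lambda \geq 1 \text{ and } \kappa \notin [\lambda/M, M\lambda]. \end{equation}
For any $\epsilon >0$, any $1 \leq \rho \leq R$ and any square $S$ of side $\rho$,
\begin{equation} \label{squarebound} \int_{S \cap \{ R \leq \lambda \leq 2R \}} \lvert c \rvert \lesssim R^{\epsilon-1/2} \rho^{n+3/2-\alpha}. \end{equation}
Consequently,
\begin{equation} \label{totalbound} \int_{\{ R \leq \lambda \leq 2R \}} \lvert c \rvert \lesssim R^{n+1-\alpha+\epsilon}. \end{equation} \end{lemma}

\begin{proof} The left-hand side of \eqref{series} is smooth and compactly supported in $\gamma \in (0,\pi)$, so \eqref{series} holds with
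\begin{equation} \label{cdefn} c(\lambda,\kappa) = \frac{1}{2\pi} \int \int e^{-i\lambda Y} \int \chi(\gamma) e^{-i(\lambda X \cot \gamma + \kappa \gamma)} \, d\gamma \, d\mu_1 \, d\mu_2. \end{equation}
Take the balls small enough that $X$ is within a factor of 2 of $X(p_0,q_0)$ on their product. The phase in the inner integral has derivative $\kappa - \lambda X/\sin^2 \gamma$, and its higher derivatives are $O(\lambda)$. Integration by parts gives \eqref{offrange}, with $M$ depending only on $\chi$ and $X(p_0,q_0)$. Now shrink the balls further, so that Lemma~\ref{spectral} applies to $\mu_1$ and to $\mu_2$ with $8M$ in place of $M$.

Let
\[ \beta(j) = \frac{1}{2\pi} \int \chi(\gamma) (-2i \sin \gamma)^n e^{-ij\gamma} \, d\gamma, \]
which is a rapidly decreasing sequence. Apply Proposition~\ref{generating} with $x = \lambda X$ and $w = \gamma + i\delta$, multiply by $\chi(\gamma)(-2i\sin \gamma)^n e^{-i\kappa \gamma - i\lambda Y}$, and integrate. Letting $\delta \to 0^+$, the dominated convergence theorem and \eqref{cdefn} give
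\[ c(\lambda,\kappa) = \sum_{k=0}^{\infty} \beta(\kappa - 2k-n) \, m_{\mu_1,\mu_2}(\lambda,k). \]
To prove \eqref{squarebound}, it may be assumed that $R$ is large and, by \eqref{offrange}, that $R/M \leq \kappa \leq 2MR$. By \eqref{cauchy}, the terms with $\lvert \kappa - 2k-n \rvert > R/(2M)$ contribute $O(R^{-N})$. The other terms have $R/(8M) \leq k \leq 2MR$. If $j = \kappa - 2k-n$ is fixed and $(\lambda,\kappa) \in S$, then $(\lambda,k)$ lies in a fixed square of side $\rho$. By \eqref{cauchy} and Lemma~\ref{spectral}, these terms contribute
\[ \lesssim \sum_j \lvert \beta(j) \rvert R^{\epsilon-1/2} \rho^{n+3/2-\alpha}, \]
which proves \eqref{squarebound}. Finally, \eqref{totalbound} follows from \eqref{offrange} and the case $\rho = R$ of \eqref{squarebound}. \end{proof}

The last lemma is the only place where the shape of the Korányi ball is used.

\begin{lemma} \label{oscillatory} Let $\chi_1$ be smooth and compactly supported in $(0,\pi/2)$. For $0 < \lambda < r$ let
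\[ E_r(\lambda,\kappa) = \frac{\chi_1(\arcsin(\lambda/r))}{\sqrt{r^2-\lambda^2}} \, e^{i\kappa \arcsin(\lambda/r)}, \]
and let $E_r(\lambda, \kappa) = 0$ for other $\lambda$. If $\kappa_1 \sim \kappa_2 \sim R$, then
\[ \left\lvert \int_R^{2R} E_r(\lambda_1,\kappa_1) \overline{E_r(\lambda_2,\kappa_2)} \, dr \right\rvert \lesssim R^{-1} \left( 1+ \lvert \lambda_1-\lambda_2 \rvert + \lvert \kappa_1-\kappa_2 \rvert \right)^{-1/2}. \] \end{lemma}

\begin{proof} Substitute $r = Ru$. Let $I$ be the interval of $u \in [1,2]$ for which both angles $\arcsin(\lambda_j/(Ru))$ lie in the convex hull of $\supp \chi_1$. It may be assumed that $I$ is nonempty, so that $\lambda_1 \sim \lambda_2 \sim R$. The integral equals $R^{-1}\int_I a(u) e^{i\Phi(u)} \, du$, where $\lvert a \rvert + \lvert a' \rvert \lesssim 1$ and
\[ \Phi'(u) = \frac{g_2(u)-g_1(u)}{u}, \qquad g_j(u) = \frac{\kappa_j \lambda_j}{\sqrt{R^2u^2-\lambda_j^2}}. \]
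On $I$ one has $g_j \sim R$ and $\lvert g_j' \rvert \lesssim R$. Since $g_j^{-2} = R^2u^2(\kappa_j\lambda_j)^{-2} - \kappa_j^{-2}$,
\[ \Phi'(u) = \frac{g_1^2g_2^2}{u(g_1+g_2)} \left( g_1^{-2}-g_2^{-2} \right) = b(u) \left( P_1u^2 - P_0 \right), \]
where $b \sim 1$, $\lvert b' \rvert \lesssim 1$, and
\[ P_1 = R^5 \left( (\kappa_1\lambda_1)^{-2} - (\kappa_2\lambda_2)^{-2} \right), \qquad P_0 = R^3\left( \kappa_1^{-2} - \kappa_2^{-2} \right). \]
Now $\lvert P_0 \rvert \sim \lvert \kappa_1-\kappa_2 \rvert$ and $\lvert P_1 \rvert \sim \lvert \kappa_1\lambda_1 - \kappa_2\lambda_2 \rvert/R$, so
\[ \lvert P_0 \rvert + \lvert P_1 \rvert \sim L := \lvert \lambda_1-\lambda_2 \rvert + \lvert \kappa_1-\kappa_2 \rvert. \]
The lemma is trivial for bounded $L$, so suppose that $L$ is large. The set of $u \in I$ with $\lvert P_1u^2-P_0 \rvert \leq L^{1/2}$ is an interval of length $\lesssim L^{-1/2}$ if $\lvert P_1 \rvert \geq \lvert P_0 \rvert/8$, and is empty otherwise. The rest of $I$ consists of at most two intervals, on each of which $(P_1u^2-P_0)^{-1}$ is monotone and bounded by $L^{-1/2}$. One integration by parts shows that these intervals also contribute $\lesssim L^{-1/2}$. \end{proof}

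\begin{proof}[Proof of Theorem~\ref{koranyithm}(1)] By \eqref{comparison}, the set $A$ supports an $\alpha$-Frostman measure $\mu$ for some $\alpha \in (n+3/4, n+1)$.

There exist $p_0, q_0 \in \supp \mu$ with $X(p_0,q_0)>0$ and $Y(p_0,q_0)>0$. To see this, suppose first that $Y$ vanishes on $\supp \mu \times \supp \mu$. After a left translation taking a point of $\supp \mu$ to the origin, the support would lie in $V \times \{0\}$ for a real subspace $V$ on which $\omega$ vanishes. Such a subspace has dimension at most $n$, which contradicts $\alpha > n$. Since $Y$ is antisymmetric, there is therefore a pair with $Y>0$. Since $\alpha >1$, vertical lines are $\mu$-null, so $q_0$ can be moved slightly within $\supp \mu$ to make $X>0$.

Choose smooth functions $\chi$ and $\chi_1$ compactly supported in $(0,\pi/2)$, with $\chi = 1$ near $\arg D(p_0,q_0)$ and $\chi_1 = 1$ on $\supp \chi$. Let $\nu$ be as in Lemma~\ref{coefficients}, with the balls so small that $\chi = 1$ on a neighbourhood of $\{ \arg x : x \in \supp \nu\}$. Let $\overline{\nu}$ be the average of $\nu$ over all rotations about the origin. This is a nonzero measure supported on
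\[ \left\{ x \in \mathbb{R}^2 : \lvert x \rvert^{1/2} \in \Delta_{\mathbb{H}}(\supp \mu) \right\}, \]
so it suffices to show that $\overline{\nu} \in L^2(\mathbb{R}^2)$.

The Fourier transform of $\overline{\nu}$ at a point of modulus $r$ is the mean of $\widehat{\nu}(re^{i\gamma})$ over $\gamma \in [0,2\pi]$. The phase $\gamma \mapsto \langle x, e^{i\gamma} \rangle$ is stationary only at $\arg x$ and $\arg x + \pi$, and $\widehat{\nu}(-\xi)$ is the conjugate of $\widehat{\nu}(\xi)$. Hence
\[ \int_0^{2\pi} \widehat{\nu}(re^{i\gamma}) \, d\gamma = 2 \re G(r) + O(r^{-N}), \qquad G(r) = \int \chi(\gamma) \widehat{\nu}(re^{i\gamma}) \, d\gamma. \]
By Plancherel's theorem, it is enough to prove that for $R \geq 1$ and $\epsilon >0$,
\begin{equation} \label{goal} \int_R^{2R} \lvert G(r) \rvert^2 \, r \, dr \lesssim R^{2(n+1-\alpha) - 1/2 + 2\epsilon}, \end{equation}
since for small $\epsilon$ the exponent is negative, and \eqref{goal} can be summed over dyadic $R$.

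It may be assumed that $R$ is large. If $\lambda = r \sin \gamma$, then $re^{i\gamma} = (\lambda \cot \gamma, \lambda)$. Inserting \eqref{series} and changing variables from $\gamma$ to $\lambda$ gives
\[ G(r) = \sum_{\kappa} \int c(\lambda,\kappa) E_r(\lambda,\kappa) \, d\lambda. \]
For $r \in [R,2R]$, only $\lambda \sim R$ contributes. By \eqref{offrange}, up to an error $O(R^{-N})$ the sum and integral can be restricted to a region $\Omega$, independent of $r \in [R, 2R]$, on which $\lambda \sim \kappa \sim R$. Expanding the square and applying Lemma~\ref{oscillatory} yields
\[ \int_R^{2R} \lvert G(r) \rvert^2 \, r \, dr \lesssim R^{-N} + \int_{\Omega} \int_{\Omega} \frac{ \lvert c(\lambda_1,\kappa_1) \rvert \, \lvert c(\lambda_2,\kappa_2) \rvert }{ \left( 1+ \lvert \lambda_1-\lambda_2 \rvert + \lvert \kappa_1-\kappa_2 \rvert \right)^{1/2} }. \]
For fixed $(\lambda_1,\kappa_1)$, decompose the inner integral dyadically according to the distance from $(\lambda_1,\kappa_1)$. By \eqref{squarebound} and $\alpha < n+1$, it is
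\[ \lesssim \lvert c(\lambda_1,\kappa_1) \rvert \sum_{\substack{ 1 \leq \rho \lesssim R \\ \rho \text{ dyadic} }} \rho^{-1/2} R^{\epsilon-1/2} \rho^{n+3/2-\alpha} \lesssim \lvert c(\lambda_1,\kappa_1) \rvert R^{n+1-\alpha-1/2+\epsilon}. \]
Integrating this and using \eqref{totalbound} gives \eqref{goal}, and hence the result. \end{proof}

\begin{proof}[Proof of Theorem~\ref{boxthm}(1)] By \eqref{comparison}, the set $A$ supports an $\alpha$-Frostman measure $\mu$ for some $\alpha \in (n+1,n+3/2)$.

Suppose first that $\lvert Y \rvert \leq X$ on $\supp \mu \times \supp \mu$. Then $d_{\infty}(p,q) = \lvert z-\zeta \rvert$ and $\lvert t-\tau \rvert \lesssim \lvert z-\zeta \rvert$ on this set. The projection of $\supp \mu$ to $\mathbb{R}^{2n}$ therefore has dimension at least $\alpha > (2n+1)/2$, and its Euclidean distance set is contained in $\Delta_{\infty}(A)$. By the Mattila--Sjölin theorem \cite{sjolin}, a compact subset of $\mathbb{R}^d$, $d \geq 2$, with dimension greater than $(d+1)/2$ determines an interval of distances. This settles the first case.

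Otherwise there are $p_0,q_0 \in \supp \mu$ with $Y(p_0,q_0) > X(p_0,q_0)$, and as before it can be arranged that $X(p_0,q_0)>0$. Apply Lemma~\ref{coefficients} with $\chi(\pi/2)=1$, and with the balls so small that $d_{\infty} = Y^{1/2}$ on their product. By \eqref{series} and \eqref{totalbound},
\[ \int_R^{2R} \lvert \widehat{\nu}(0,\lambda) \rvert \, d\lambda \lesssim R^{n+1-\alpha+\epsilon}. \]
Thus the nonzero measure $Y_{\#}(\mu_1 \times \mu_2)$ has an integrable Fourier transform, and so a continuous density. Its support contains an interval, and consists of squares of elements of $\Delta_{\infty}(A)$. \end{proof}

\section{Construction of the examples} \label{examples}

In this section $s = n+1$ or $s=n+2$, and $B_{\mathbb{H}}(p,r)$ denotes a Korányi ball. All measures $\sigma$ on $\mathbb{H}^n$ are compactly supported and, apart from the weak limits taken at the end, satisfy
\[ c_s(\sigma) = \sup_{p \in \mathbb{H}^n, \, 0 < r \leq 1} r^{-s} \sigma(B_{\mathbb{H}}(p,r)) < \infty. \]
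Define the energy
\[ \mathcal{E}(\sigma) = \int \int \frac{ d\sigma(p) \, d\sigma(q) }{ d_{\mathbb{H}}(p,q)^{s} \log^2\left( 2 + 1/d_{\mathbb{H}}(p,q) \right) }. \]
A nonzero measure with finite $\mathcal{E}$ has finite Riesz energy of every order below $s$, so its support has dimension at least $s$.

Write $\sigma_j \Rightarrow \sigma$ if $\sigma_j \to \sigma$ weakly, $\sup_j c_s(\sigma_j) < \infty$, and every neighbourhood of $\supp \sigma$ contains $\supp \sigma_j$ for all large $j$. In this case $\mathcal{E}(\sigma_j + \sigma'') \to \mathcal{E}(\sigma+\sigma'')$ for any fixed $\sigma''$. Indeed, the pairs at distance less than $2^{-i}$ contribute $\lesssim \sum_{i' \geq i} (i')^{-2}$ uniformly in $j$, and the kernel is continuous off the diagonal.

A \emph{move} will mean the replacement of a summand $\sigma$ of a given measure by a term $\sigma_j$ of a sequence $\sigma_j \Rightarrow \sigma$, where $j$ may be taken as large as desired. Any finite succession of moves can be made with arbitrarily small change in the total mass and energy, and with each support kept inside a prescribed neighbourhood. If $F$ is continuous, a strict upper bound for the Lebesgue measure of $F(\supp \sigma \times \supp \sigma')$ is preserved by later moves, by compactness. One example of a move is mollification: averaging the left translates of $\sigma$ against a continuous approximate identity gives a measure with a continuous density, and does not increase $c_s$.

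For $0 \leq \delta \leq h/2$, let $\theta_{h,\delta}$ be the measure on $\mathbb{R}^m$ which puts mass $h^m$ uniformly on each closed ball of radius $\delta$ centred on $h\mathbb{Z}^m$ (a point mass if $\delta=0$). As $h \to 0$ these measures converge to Lebesgue measure, when tested against continuous functions of compact support. A ball of radius $r$ has $\theta_{h,\delta}$-measure $\lesssim r^m + h^m \min\{1, (r/\delta)^m\}$. In particular, for $0 < \eta < 1/2$ and $r, h \leq 1$,
\begin{equation} \label{latticebound} \theta_{h,\eta h^2}(B(x,r)) \lesssim \eta^{-m/2} r^{m/2}. \end{equation}

\begin{proof}[Proof of Theorem~\ref{boxthm}(2)] Let $s = n+2$. It will first be shown that any measure can be changed by two moves into one whose support has $d_{\infty}^2$-distance set of arbitrarily small measure. Mollify it to $f \, dz \, dt$, fix a small $\eta$, and consider
\[ f(z,t) \, d\theta_{h,\eta h^2}(z) \, d\theta_{h^2,\eta h^2}(t), \qquad h \to 0. \]
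A Korányi ball of radius $r$ lies over a ball of radius $r$ in $\mathbb{R}^{2n}$, and meets each vertical line in an interval of length at most $2r^2$. The last factor has density at most $1/\eta$. By \eqref{latticebound} the ball has measure $\lesssim_{\eta} r^{n+2}$ uniformly in $h$, so this is a move. On the new support, both $X$ and $Y$ are bounded and lie within $O(\eta h^2)$ of $h^2\mathbb{Z}$. Hence the values of $d_{\infty}^2$ form a set of measure $O(\eta)$, where the constant depends only on $\supp f$.

Start with a probability measure $\mu_0$ of bounded density, supported in a bounded open set $U_0$. Repeating the above gives measures $\mu_j$ and open sets $U_j$ such that
\begin{equation} \label{nested} \supp \mu_j \subseteq U_j \subseteq \overline{U_j} \subseteq U_{j-1}, \qquad \mu_j(\mathbb{H}^n) > 1/2, \qquad \mathcal{E}(\mu_j) < \mathcal{E}(\mu_0)+1, \end{equation}
and such that $d_{\infty}^2(\overline{U_j} \times \overline{U_j})$ has measure less than $2^{-j}$. Let $A = \bigcap_j \overline{U_j}$. Then $\Delta_{\infty}(A)$ has measure zero. A weak limit point of the $\mu_j$ is nonzero, is supported on $A$, and has finite energy by lower semicontinuity. Thus $\dim A \geq n+2$, and equality holds by Theorem~\ref{boxthm}(1). \end{proof}

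For the Korányi metric, the two points will be placed in different families of submanifolds, chosen so that $D$ splits as a sum.

\begin{lemma} \label{twosets} Let $s=n+1$ and $\epsilon >0$. Any two measures $\sigma$ and $\sigma'$ can be changed by finitely many moves into measures for which $d_{\mathbb{H}}^4(\supp \sigma \times \supp \sigma')$ has Lebesgue measure less than $\epsilon$. \end{lemma}

\begin{proof} Let $n_1 = \lceil n/2 \rceil$ and $n_2 = \lfloor n/2 \rfloor$, and write points of $\mathbb{H}^n$ as $(u,v,t)$ with $u \in \mathbb{C}^{n_1}$ and $v \in \mathbb{C}^{n_2}$. For $a \in \mathbb{C}^{n_1}$ and $b \in \mathbb{C}^{n_2}$, define the leaves
\[ \mathcal{L}_b = \{ (u,v,t) : v=b \}, \qquad \mathcal{L}_a' = \{ (u,v,t) : u=a \}. \]
These are isometric to $\mathbb{H}^{n_1}$ and $\mathbb{H}^{n_2}$, where $\mathbb{H}^0$ is the vertical axis. Since $2n_2+2 \geq n+1$, a measure with bounded density on a leaf has finite $c_s$. Each leaf is a right coset of a subgroup, so a measure on a leaf can be mollified within that leaf.

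Mollify $\sigma$ to $f \, du \, dv \, dt$, and replace this by $f \, du \, d\theta_{h,0}(v) \, dt$ with $h$ small. This is a move, since the new measure of a Korányi ball of radius $r$ is $\lesssim (r+h)^{2n_2} r^{2n_1+2}$. Treat $\sigma'$ in the same way, with $u$ and $v$ interchanged. Then $\sigma = \sum_b \sigma_b$ and $\sigma' = \sum_a \sigma'_a$ are finite sums of measures on the leaves $\mathcal{L}_b$ and $\mathcal{L}_a'$. The remaining moves will keep each summand on its leaf, so the pairs $(a,b)$ can be treated one after another. It therefore suffices to prove the lemma for a single pair $\sigma_b$, $\sigma_a'$, using moves within the leaves.

For $p = (u,b,t)$ and $q = (a,v,\tau)$,
\begin{equation} \label{splitting} D(p,q) = W(p) + W'(q), \end{equation}
where
\[ W(p) = \lvert u-a \rvert^2 + i(t+2\omega(u,a)), \qquad W'(q) = \lvert v-b \rvert^2 - i(\tau+2\omega(v,b)). \]
The map $p \mapsto (u-a, t+2\omega(u,a))$ is a measure-preserving isometry from $\mathcal{L}_b$ to $\mathbb{H}^{n_1}$. In these coordinates $W(u,t) = \lvert u \rvert^2 + it$. After mollifying and then multiplying by a cutoff, it may be assumed that $\sigma_b = g \, du \, dt$, with $g$ continuous and compactly supported in $\{ u \neq 0\}$. Polar coordinates give
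\[ \sigma_b = \int_{\mathbb{C}} \varsigma_{\xi} \, d\xi, \]
where $\varsigma_{\xi}$ is $g/(2\lvert u \rvert)$ times surface measure on the sphere $W^{-1}(\xi)$. The measures $\varsigma_{\xi}$ depend weakly continuously on $\xi$, and vanish for $\xi$ outside a compact set.

If two points $(u,t)$ and $(u_0,t)$ of such a sphere are at Korányi distance at most $2r$, then $\lvert u-u_0 \rvert \leq 2r$ and $\lvert \omega(u,u_0) \rvert \leq 2r^2$. The gradient of $\omega(\cdot,u_0)$ is tangent to the sphere at $u_0$, and has length $\lvert u_0 \rvert \gtrsim 1$. Hence $\varsigma_{\xi}(B_{\mathbb{H}}(p,r)) \lesssim r^{2n_1-2} r^2$. Since $W$ is Lipschitz on bounded sets, it follows that for any measure $\theta$ on $\mathbb{C}$,
\begin{equation} \label{fibrebound} \int \varsigma_{\xi}(B_{\mathbb{H}}(p,r)) \, d\theta(\xi) \lesssim r^{2n_1} \sup_{\xi \in \mathbb{C}} \theta(B(\xi,r)), \qquad 0 < r \leq 1. \end{equation}

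Suppose that $n$ is even, so that $2n_1 = 2n_2 = n$. Fix a small $\eta$, and replace $\sigma_b$ by $\int \varsigma_{\xi} \, d\theta_{h,\eta h^2}(\xi)$ with $h$ small. By \eqref{latticebound} with $m=2$ and \eqref{fibrebound}, this is a move. Do the same to $\sigma_a'$, using the conjugate of $W'$ and the same $h$. By \eqref{splitting}, on the new supports $D$ is bounded and lies within $2\eta h^2$ of $h\mathbb{Z}[i]$. Hence $d_{\mathbb{H}}^4 = \lvert D \rvert^2$ lies within $O(\eta h^2)$ of $h^2\mathbb{Z}$, and its values form a set of measure $O(\eta)$.

Suppose that $n$ is odd, so that $2n_1 = n+1$. Replace $\sigma_b$ by $\int \varsigma_{\xi} \, d\theta_{h,0}(\xi)$ with $h$ small, which is a move by \eqref{fibrebound}. Then $W$ takes only finitely many values $\xi_1, \dotsc, \xi_J$ on the support of $\sigma_b$. Mollify $\sigma_a'$ within its leaf. For $j = 1, \dotsc, J$ in turn, multiply $\sigma_a'$ by $\varphi_{\delta} \circ F_j$, where $F_j = \lvert \xi_j + W' \rvert^2$, the function $\varphi_{\delta}$ is the density of $\theta_{\delta,\eta\delta}$ on $\mathbb{R}$, and $\delta = \delta_j$ is small. Each of these steps is a move. Indeed, $\varphi_{\delta} \leq 1/\eta$ and $\varphi_{\delta} \to 1$ weak-$\ast$ in $L^{\infty}(\mathbb{R})$, and $F_j$ is a non-constant polynomial on the leaf, so it pushes absolutely continuous measures forward to absolutely continuous measures. On the final support, each $F_j$ is bounded and lies within $\eta\delta_j$ of $\delta_j\mathbb{Z}$. By \eqref{splitting}, the values of $d_{\mathbb{H}}^4$ form a set of measure $O(J\eta)$, and $\eta$ may be chosen after $J$. \end{proof}

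\begin{proof}[Proof of Theorem~\ref{koranyithm}(2)] Let $s=n+1$. List the pairs $(B_j,B_j')$ of disjoint closed Euclidean balls with rational centres and radii, in such a way that every pair occurs infinitely often. Start with $\mu_0$ and $U_0$ as in the previous construction. Given $\mu_{j-1}$ and $U_{j-1}$, enlarge $B_j$ and $B_j'$ slightly to disjoint balls, and let $\sigma$ and $\sigma'$ be the restrictions of $\mu_{j-1}$ to the enlarged balls. Apply Lemma~\ref{twosets} with $\epsilon = 2^{-j}$ to these two summands of $\mu_{j-1}$, and let $\mu_j$ be the resulting total measure. If the moves are fine enough, then $\supp \mu_j \cap B_j$ is contained in the support of the new $\sigma$, and $\supp \mu_j \cap B_j'$ in that of the new $\sigma'$. By compactness, the moves and $U_j$ can be chosen so that \eqref{nested} holds and
\[ d_{\mathbb{H}}^4\left( \left(\overline{U_j} \cap B_j\right) \times \left(\overline{U_j} \cap B_j'\right) \right) \]
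has measure less than $2^{-j}$.

Let $A = \bigcap_j \overline{U_j}$. As before, \eqref{nested} implies that $\dim A \geq n+1$. For every pair $(B,B')$ in the list, the distances between $A \cap B$ and $A \cap B'$ form a set of measure zero. Any two distinct points of $A$ belong to such a pair of balls, so $\Delta_{\mathbb{H}}(A)$ has measure zero. \end{proof}

\section{Remarks and further questions} \label{remark}
\begin{enumerate}
\item The proof of Theorem~\ref{koranyithm}(1) only uses that $\dim_E A > n+3/4$, which is $d/2+1/4$ for $d = 2n+1$. Moreover, \eqref{goal} holds for all $\alpha \in (n+1/2,n+1)$. For $\alpha \leq n+3/4$ it shows that $\overline{\nu}$ has finite Riesz energy of every order below $2\alpha-2n+1/2$. The support of $\overline{\nu}$ is a union of concentric circles, so for analytic $A$,
\[ \dim_E \Delta_{\mathbb{H}}(A) \geq 2\dim A - 2n - \frac{5}{2}, \qquad n+\frac32 < \dim A \leq n+\frac74. \]
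\item It seems reasonable to conjecture that the sharp threshold for $d_{\mathbb{H}}$ is $n+1$. By \eqref{splitting}, Korányi distances between two leaves are square roots of Euclidean distances between two planar sets, so for $n \geq 2$ a proof would probably have to include the planar Falconer theorem. The exponent $1/2$ in Lemma~\ref{oscillatory} is what limits the present argument to $n+7/4$.
\item The threshold for the Carnot--Carathéodory metric remains open. Theorems~\ref{koranyithm} and~\ref{boxthm} show that it cannot be inferred from bi-Lipschitz equivalence.
\end{enumerate}

\end{document}
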